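\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Separation for the steady Prandtl equation]
{Separation and local behavior for the steady Prandtl equation by two barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Wang and Zhang proved that, under an adverse pressure gradient, a large class of Oleinik's solutions of the steady Prandtl equation separate. They also showed that the wall shear is $O((X^*-x)^{1/4})$ near the separation point $X^*$, and that the shear has exactly this size at certain nearby points. We give a short proof of the three results by comparison with two explicit functions, a quartic polynomial and a travelling wave. The proof treats a general adverse pressure directly. It gives the third result at every $x$, without the upper bound on $\pa_y^2u$ that was assumed before.
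\end{abstract}

\maketitle

\section{Introduction}

This note concerns the two-dimensional steady Prandtl system
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&u\pa_xu+v\pa_yu-\pa_y^2u=-p'(x),\qquad \pa_xu+\pa_yv=0,\qquad x>0,\ y>0,\\
&u|_{x=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u(x,y)=U(x),
\end{aligned}
\right.
\end{equation}
in which the outer velocity and the pressure obey Bernoulli's law $UU'+p'=0$. The system models a viscous flow along a wall at high Reynolds number.

While $u$ stays positive, \eqref{eq:P} is a parabolic problem with $x$ as time. Oleinik \cite{OS} solved it locally, and globally when $p'\le0$. When $p'>0$, the wall shear $\pa_yu(x,0)$ may vanish at a finite point $X^*$, and the layer is said to separate there. Goldstein \cite{G} and Stewartson \cite{St} studied this singularity by formal expansions in powers of $(X^*-x)^{1/4}$. Its rigorous description is Open Problem 5 in \cite[p.~501]{OS}.

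Early rigorous results on the existence of separation are due to Matsui and Shirota \cite{MS}. In \cite{E}, E announced joint work with Caffarelli on the compactness of the rescalings $r^{-1/2}u(X^*-rx,r^{1/4}y)$ under a structural condition on $u_0$; to our knowledge the complete proof has not appeared. Dalibard and Masmoudi \cite{DM} established the law $\pa_yu(x,0)\sim C(X^*-x)^{1/2}$ for well-prepared data. Recently Duong, Ghoul, Iyer and Maekawa \cite{DGIM} constructed solutions with the rate $(X^*-x)^{n/2}$ for each integer $n\ge1$.

For general monotone data, Shen, Wang and Zhang \cite[Theorems 3.1, 4.1 and 5.1]{SWZ} proved the following. Separation occurs if the initial slope is small near the wall. Whenever the solution breaks down before $U$ vanishes,
\begin{equation}\label{eq:rate}
\pa_yu(x,0)\le C(X^*-x)^{1/4}.
\end{equation}
If moreover $\pa_y^2u$ is bounded above, there are points $(x,y)$ with $x$ arbitrarily close to $X^*$ such that
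\begin{equation}\label{eq:local}
\int_0^yu(x,z)\,dz<(X^*-x)^{3/4},\qquad \pa_yu(x,y)\asymp(X^*-x)^{1/4}.
\end{equation}
Their proof combines a lower bound on $\pa_y^2u$ with two weighted integral estimates, a rescaling at an implicitly defined scale, and a case analysis based on the upper bound on $\pa_y^2u$. An energy estimate then verifies that upper bound for a subclass of data.

Our aim is a simpler proof of these theorems. We keep the lower bound on $\pa_y^2u$ and replace the other steps by two comparisons. Instead of following the shear, we estimate the velocity itself at one value of the stream function:
\begin{equation}\label{eq:key}
u^2\asymp X^*-x\qquad\text{where}\qquad \int_0^yu(x,z)\,dz=(X^*-x)^{3/4}.
\end{equation}
If $u$ were much larger there, a travelling wave placed below $u^2$ would reach the wall and prevent separation at $X^*$. If $u$ were much smaller, a quartic placed above $u^2$ would force separation before $X^*$. The same quartic proves that separation occurs. The upper bound in \eqref{eq:key} gives \eqref{eq:rate}, and \eqref{eq:local} is the mean value theorem applied to \eqref{eq:key}. In particular \eqref{eq:local} holds at every $x<X^*$, with no upper bound on $\pa_y^2u$.

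Several ingredients have earlier sources. The lower bound on $\pa_y^2u$ and its corollary come from \cite[Section 3.1]{SWZ} and are proved again below; the bound is analogous to the Aronson--B\'enilan estimate \cite{AB}. The scale in \eqref{eq:key} is that of \cite{G,E}. The profile of our wave is that of the stationary barrier in Oleinik's existence proof \cite[Section 2.1]{OS}. Comparison with moving fronts and polynomials is a familiar technique for the porous medium equation \cite{V}. The only results we use without proof are the classical local existence theory and interior parabolic regularity.

Section 2 recalls the local theory. Separation is proved in Section 3, the rate in Section 4, and the local behavior in Section 5. The general adverse pressure of \cite[Section 6]{SWZ} is allowed throughout.

\section{Oleinik's solutions and the von Mises variables}

Let $x_0>0$ be the point where $U$ vanishes. We assume that $p\in C^2([0,x_0])$ and
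\[
0<\alpha\le p'(x)\le\beta,\qquad U(x)^2=2\int_x^{x_0}p'(s)\,ds .
\]
The model case is $p'=\alpha=\beta=1$, $U^2=2(x_0-x)$. As in \cite{SWZ}, $\cK$ is the class of functions $u_0\in C_b^{3,\gamma}([0,\infty))$, $\gamma>0$, with
\begin{gather*}
u_0(0)=0,\qquad u_0'(0)>0,\qquad u_0'\ge0,\qquad \lim_{y\to\infty}u_0(y)=U(0),\\
u_0''(y)-p'(0)=O(y^2)\quad\text{as }y\to0 .
\end{gather*}
The following is Oleinik's theorem \cite[Theorem 2.1.1]{OS}; see also \cite[Proposition 1.1]{DM}.

\begin{proposition}\label{prop:O}
For $u_0\in\cK$, the system \eqref{eq:P} has a classical solution on a maximal interval $[0,X^*)$, $0<X^*\le x_0$, with these properties.
\begin{enumerate}
\item For each $\bar x<X^*$, the functions $u,\pa_yu,\pa_y^2u$ are bounded and continuous on $[0,\bar x]\times[0,\infty)$, and $\pa_xu,v,\pa_yv$ are continuous and locally bounded there.
\item For $x<X^*$, we have $u(x,y)>0$ if $y>0$, and $\lambda(x):=\pa_yu(x,0)>0$.
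\end{enumerate}
\end{proposition}

From now on $u$ is this solution. We call $X^*$ a \emph{separation point} if $\lambda(x)\to0$ as $x\to X^*$.

The von Mises variables are $x$ and $\psi=\int_0^yu(x,z)\,dz$. We regard $w=u^2$ and $q=\pa_y^2u$ as functions of $(x,\psi)\in[0,X^*)\times[0,\infty)$. Then
\[
\pa_\psi w=2\pa_yu,\qquad \sqrt w\,\pa_\psi^2w=2q .
\]
With the linear operator $\cL=\pa_x-\sqrt w\,\pa_\psi^2$, the system becomes
\begin{equation}\label{eq:VM}
\cL w=-2p',\qquad w(x,0)=0,\qquad \lim_{\psi\to\infty}w(x,\psi)=U(x)^2 .
\end{equation}
Equivalently, $\pa_xw=2(q-p')$. The functions $w,\pa_\psi w,q$ are continuous up to the wall, and setting $y=0$ in \eqref{eq:P} gives $q(x,0)=p'(x)$.

For $x,\psi>0$ the equation \eqref{eq:VM} is locally uniformly parabolic. By interior Schauder estimates \cite[Chapter 8]{K}, all derivatives $\pa_\psi^jw$ and $\pa_x\pa_\psi^jw$ are continuous there. Differentiating \eqref{eq:VM} in $\psi$, and $2q=\sqrt w\,\pa_\psi^2w$ in $x$, we obtain
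\begin{equation}\label{eq:diff}
\cL(\pa_\psi w)=\frac{\pa_\psi w\,\pa_\psi^2w}{2\sqrt w},\qquad
\cL q=\frac{q(q-p')}{w}.
\end{equation}

We also need the continuation principle that accompanies Oleinik's theorem.

\begin{lemma}[Oleinik; Matsui and Shirota]\label{lem:cont}
Suppose that $X^*<x_0$, and let $k,k_0>0$. There is $\delta>0$ such that, if $x_1<X^*$ and $\pa_\psi w(x_1,\psi)\ge k$ for $0\le\psi\le k_0$, then $X^*\ge x_1+\delta$.
\end{lemma}

This is \cite[Lemma 4]{MS}, in the formulation recalled in \cite[Section 2]{SWZ}: the length of Oleinik's existence interval is controlled by $k$, $k_0$, a positive lower bound for $U^2$ and an upper bound for $|p'|$. The last two bounds are uniform on $[0,(X^*+x_0)/2]$. As in \cite{SWZ}, the result is applied with $x=x_1$ as initial line, the compatibility condition being propagated by the equation \cite[Section 1.1]{DM}. We use it once, in Corollary \ref{cor:sep}, with fixed $k$ and $k_0$.

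All our estimates come from the following form of the maximum principle.

\begin{lemma}\label{lem:mp}
Let $D=\{x_1\le x<x_2,\ a(x)\le\psi\le L\}$, where $0\le x_1<x_2\le X^*$ and $a$ is affine with $0\le a\le L$. Let $g$ be continuous on $D$, and $C^1$ in $x$ and $C^2$ in $\psi$ in its interior. Suppose that $g>0$ on the three sides $x=x_1$, $\psi=a(x)$ and $\psi=L$. Suppose also that $\cL g>0$ at each interior point where $g=\pa_\psi g=0$. Then $g>0$ in $D$.
\end{lemma}

\begin{proof}
Otherwise, choose a point of $\{g\le0\}$ with the smallest $x$. It is an interior point, and $g>0$ to its left. At this point $g=\pa_\psi g=0$, $\pa_\psi^2g\ge0$ and $\pa_xg\le0$. Thus $\cL g\le0$ there, a contradiction.
\end{proof}

\section{Separation of the boundary layer}

\begin{theorem}\label{thm:sep}
Let $\mu\in(0,1)$, $B>0$ and
\begin{equation}\label{eq:eps}
0<\epsilon_0<\min\Big\{\frac{\alpha\mu}{2B},\ \frac{\alpha^2B^3}{576\beta^2}\Big\}.
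\end{equation}
Suppose that $u_0\in\cK$ satisfies
\begin{equation}\label{eq:small}
\|u_0'\|_{L^\infty(0,y_0)}\le\tfrac12\epsilon_0x_0^{1/4},
\qquad\text{where}\quad\int_0^{y_0}u_0(z)\,dz=Bx_0^{3/4}.
\end{equation}
Then $X^*<\frac\mu2x_0$, and $X^*$ is a separation point.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{SWZ} this is proved for one pair $(B,\epsilon_0)$ depending on $\mu$. Here $B$ is arbitrary. When $p'=1$, one may take $B=1$ and $\epsilon_0=\mu/600$.
\end{remark}

\subsection{One-sided bounds}
Put $K=1+\|u_0''\|_{L^\infty}$.

\begin{lemma}\label{lem:one}
We have $\pa_\psi w\ge0$ and $q\ge-K$ in $[0,X^*)\times[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\bar x<X^*$ and $\eta>0$, and consider
\[
g_1=\pa_\psi w+\eta(1+\psi),\qquad g_2=q+K+\eta\psi\qquad\text{on }[0,\bar x)\times[0,L].
\]
Both functions are positive for $x=0$ and for $\psi=0$. They are positive for $\psi=L$ when $L$ is large, because $\pa_\psi w$ and $q$ are bounded for $x\le\bar x$.

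Where $g_1=\pa_\psi g_1=0$, both $\pa_\psi w$ and $\pa_\psi^2w$ are negative, so $\cL g_1>0$ by \eqref{eq:diff}. Where $g_2=0$, both $q$ and $q-p'$ are negative, so $\cL g_2>0$. Lemma \ref{lem:mp} gives $g_1,g_2>0$. Now let $L\to\infty$, $\eta\to0$ and $\bar x\to X^*$.
\end{proof}

The lemma has three immediate consequences:
\begin{align}
&w\le U^2\le2\beta x_0,\label{eq:a}\\
&\pa_xw\ge-2(K+\beta),\label{eq:b}\\
&\pa_\psi w(x,\psi)\ge\lambda(x)\qquad\text{for}\quad 0\le\psi\le\frac{\lambda(x)^3}{16K^2}.\label{eq:c}
\end{align}
For the last one, note that $\pa_yu\ge\lambda-Ky\ge\lambda/2$ when $y\le y_1:=\lambda/(2K)$. Hence $\psi(x,y_1)\ge\lambda y_1^2/4=\lambda^3/(16K^2)$.

\begin{corollary}\label{cor:sep}
If $X^*<x_0$, then $X^*$ is a separation point.
\end{corollary}

\begin{proof}
Suppose that $\lambda(x_n)\ge k>0$ along a sequence $x_n\to X^*$. By \eqref{eq:c}, Lemma \ref{lem:cont} applies at each $x_n$ with $k_0=k^3/(16K^2)$. It gives $X^*\ge x_n+\delta$ for all $n$, which is impossible.
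\end{proof}

\subsection{Proof of Theorem \ref{thm:sep}}
The first barrier shows that a solution which is small near the wall cannot last long.

\begin{lemma}\label{lem:quartic}
Let $\ell,L,M>0$ and $0\le x_1<x_1+\ell<X^*$. If
\[
w\le M\ \text{ on }[x_1,x_1+\ell]\times[0,L]\qquad\text{and}\qquad 144M^2\ell<\alpha L^4,
\]
then $w(x_1,L)>\alpha\ell$.
\end{lemma}

\begin{proof}
Suppose not. By monotonicity, $w(x_1,\cdot)\le\alpha\ell$ on $[0,L]$. With $t=x-x_1\in[0,\ell)$ and $s=\psi/L\in[0,1]$, set
\[
W=\alpha(\ell-t)+M\Big(1+\frac t\ell\Big)s^4 .
\]
Then $W>w$ on the sides $t=0$, $s=0$ and $s=1$. Since $p'\ge\alpha$ and $\sqrt w\le\sqrt M$,
\[
\cL(W-w)\ge\alpha-\frac{24M^{3/2}}{L^2}s^2+\frac M\ell s^4 .
\]
The right side is a quadratic polynomial in $s^2$. Its discriminant is negative because $144M^2\ell<\alpha L^4$, so it is positive. Lemma \ref{lem:mp} gives $w<W$. Letting $t\to\ell$, we find $w(x_1+\ell,\psi)\le2M(\psi/L)^4$. This contradicts $\pa_\psi w(x_1+\ell,0)=2\lambda(x_1+\ell)>0$.
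\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Take $x_1=0$ and
\[
L=Bx_0^{3/4},\qquad M=2\beta x_0,\qquad \ell=\epsilon_0Bx_0/\alpha .
\]
We have $w\le M$ by \eqref{eq:a}, and $144M^2\ell<\alpha L^4$ by \eqref{eq:eps}. Since $\pa_\psi w=2\pa_yu$, \eqref{eq:small} gives $w(0,L)\le\epsilon_0x_0^{1/4}L=\alpha\ell$. Lemma \ref{lem:quartic} therefore rules out $\ell<X^*$. Hence $X^*\le\ell<\frac\mu2x_0$, and Corollary \ref{cor:sep} finishes the proof.
\end{proof}

\section{The separation rate}

In this section and the next, $u_0\in\cK$ is arbitrary and we assume only that $X^*<x_0$.

\begin{theorem}\label{thm:rate}
If $X^*<x_0$, there is a constant $C$, depending only on $\beta$ and $K$, such that
\[
\pa_yu(x,0)\le C(X^*-x)^{1/4}\qquad\text{for all }x\in[0,X^*).
\]
\end{theorem}

We first prove the upper bound in \eqref{eq:key}, using the second barrier. Choose $A>0$ so large that
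\begin{equation}\label{eq:A}
\tfrac49A^{3/2}>2\beta+2+\tfrac83A,
\end{equation}
and put $C_1=A+1+2(K+\beta)$. For $\beta=1$, the value $A=49$ will do.

\begin{lemma}\label{lem:wave}
If $X^*<x_0$, then
\[
w\big(x,(X^*-x)^{3/4}\big)\le C_1(X^*-x)\qquad\text{for all }x\in[0,X^*).
\]
\end{lemma}

\begin{proof}
Fix $x_1<X^*$, write $T=X^*-x_1$ and $L=T^{3/4}$, and suppose that $w(x_1,L)>C_1T$. By \eqref{eq:b},
\begin{equation}\label{eq:top}
w(x,L)>(A+1)T\qquad\text{for }x_1\le x<X^*.
\end{equation}
Take any $x_2\in(x_1+T/2,X^*)$. We compare $w$ with a wave whose front leaves $\psi=L$ at $x=x_2-T/2$ and reaches the wall at $x=x_2$:
\[
W=T\big(\xi+A\xi^{4/3}\big),\qquad \xi=\frac\psi L-\frac{2(x_2-x)}T .
\]
The comparison takes place on the triangle
\[
D=\{x_2-T/2\le x<x_2,\ \ \xi\ge0,\ \ \psi\le L\},
\]
where $0\le\xi\le1$. On the front $\xi=0$ we have $\psi>0$, so $w>0=W$. On the side $\psi=L$ we have $w>(A+1)T\ge W$ by \eqref{eq:top}. The left side of $D$ is a single point, which lies on both of these.

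At an interior point where $w=W$, the relation $L^2=T^{3/2}$ gives
\[
\sqrt w\,\pa_\psi^2W\ge\sqrt{AT}\,\xi^{2/3}\cdot\frac{4AT}{9L^2}\,\xi^{-2/3}=\tfrac49A^{3/2},
\]
while $\pa_xW=2+\frac83A\xi^{1/3}\le2+\frac83A$. By \eqref{eq:A}, at such a point
\[
\cL(w-W)=-2p'-\pa_xW+\sqrt w\,\pa_\psi^2W>0 .
\]
Lemma \ref{lem:mp} yields $w>W$ in $D$. Letting $x\to x_2$, we get $w(x_2,\psi)\ge T^{1/4}\psi$ for $0<\psi\le L$. Thus $2\lambda(x_2)\ge T^{1/4}$ for every $x_2\in(x_1+T/2,X^*)$, which contradicts Corollary \ref{cor:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $T=X^*-x$ and $\lambda=\lambda(x)$. If $\lambda^3\le16K^2T^{3/4}$, the estimate holds with $C=(16K^2)^{1/3}$. Otherwise \eqref{eq:c} applies on all of $[0,T^{3/4}]$, and Lemma \ref{lem:wave} gives
\[
\lambda T^{3/4}\le w(x,T^{3/4})\le C_1T .
\]
So $C=\max\{C_1,(16K^2)^{1/3}\}$ works in both cases.
\end{proof}

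\section{Behavior near the separation point}

\begin{theorem}\label{thm:local}
Suppose that $X^*<x_0$, and put $c_1=\alpha^2/(1200\,C_1^2)$. For every $x\in[0,X^*)$,
\begin{equation}\label{eq:two}
c_1(X^*-x)\le w\big(x,(X^*-x)^{3/4}\big)\le C_1(X^*-x),
\end{equation}
and there is a point $\psi_x\in\big(0,(X^*-x)^{3/4}\big)$ such that
\begin{equation}\label{eq:shear}
c_1(X^*-x)^{1/4}\le\pa_\psi w(x,\psi_x)\le C_1(X^*-x)^{1/4}.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:two} is Lemma \ref{lem:wave}. For the lower bound, fix $x_1<X^*$ and set
\[
T=X^*-x_1,\qquad L=(T/2)^{3/4},\qquad M=C_1T,\qquad \ell=\frac{\alpha T}{1200\,C_1^2}.
\]
Since $C_1>\max\{1,\alpha\}$, we have $\ell<T/2$. Hence $L\le(X^*-x)^{3/4}$ for $x_1\le x\le x_1+\ell$. By Lemma \ref{lem:wave} and monotonicity in $\psi$, it follows that $w\le M$ on $[x_1,x_1+\ell]\times[0,L]$. Also
\[
144M^2\ell=\tfrac3{25}\alpha T^3<\tfrac18\alpha T^3=\alpha L^4 .
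\]
Lemma \ref{lem:quartic} now gives $w(x_1,T^{3/4})\ge w(x_1,L)>\alpha\ell=c_1T$, which proves \eqref{eq:two}.

Finally, $w(x,0)=0$, so \eqref{eq:shear} follows from \eqref{eq:two} by the mean value theorem on $[0,(X^*-x)^{3/4}]$.
\end{proof}

\begin{remark}
Since $\pa_\psi w=2\pa_yu$, the estimate \eqref{eq:shear} is \eqref{eq:local}. It contains \cite[Theorem 5.1]{SWZ}, which provides, for each $\bar x<X^*$, one such point with $x\in[\bar x,X^*)$ under the hypothesis $\pa_y^2u\le M_0$. That hypothesis is not used here, so the energy estimate of \cite[Section 5]{SWZ} that verifies it is not needed, and neither is the condition $p''\ge0$ imposed for the same purpose in \cite[Section 6]{SWZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} D. G. Aronson and Ph. B\'enilan, \emph{R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\mathbf R^N$}, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979), A103--A105.

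\bibitem{DM} A.-L. Dalibard and N. Masmoudi, \emph{Separation for the stationary Prandtl equation}, Publ. Math. Inst. Hautes \'Etudes Sci. 130 (2019), 187--297.

\bibitem{DGIM} K. G. Duong, T.-E. Ghoul, S. Iyer and Y. Maekawa, \emph{Boundary-layer separation beyond the square-root law} (also titled \emph{Local separation profiles for the stationary Prandtl system}), arXiv:2610.01689.

\bibitem{E} W. E, \emph{Boundary layer theory and the zero-viscosity limit of the Navier--Stokes equation}, Acta Math. Sin. (Engl. Ser.) 16 (2000), 207--218.

\bibitem{G} S. Goldstein, \emph{On laminar boundary-layer flow near a position of separation}, Quart. J. Mech. Appl. Math. 1 (1948), 43--69.

\bibitem{K} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in H\"older spaces}, Graduate Studies in Mathematics 12, American Mathematical Society, 1996.

\bibitem{MS} S. Matsui and T. Shirota, \emph{On separation points of solutions to Prandtl boundary layer problem}, Hokkaido Math. J. 13 (1984), 92--108.

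\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical models in boundary layer theory}, Chapman \& Hall/CRC, 1999.

\bibitem{SWZ} W. Shen, Y. Wang and Z. Zhang, \emph{Boundary layer separation and local behavior for the steady Prandtl equation}, Adv. Math. 389 (2021), 107896. Section and theorem numbers refer to arXiv:1904.08055.

\bibitem{St} K. Stewartson, \emph{On Goldstein's theory of laminar separation}, Quart. J. Mech. Appl. Math. 11 (1958), 399--410.

\bibitem{V} J. L. V\'azquez, \emph{The porous medium equation: mathematical theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
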